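\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hind}{Hind}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\F}{F}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{On upper bounds for Spencer numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ramsey Theory}

\begin{abstract}
Answering a question of Spencer, Mohsenipour and Shelah found primitive recursive bounds for the Paris-Harrington version of the Folkman-Sanders theorem. We give a shorter proof, based on a product argument and a monochromatic triangle. When the number of colors is fixed, it yields a tower bound.
\end{abstract}
\maketitle

\section{Introduction}

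Write $[K]=\{1,\dots,K\}$, and let $\sum H$ be the set of nonempty sums of distinct elements of $H$. By the Folkman-Sanders theorem, every $c$-coloring of a long enough interval $[K]$ admits a set $H$ of prescribed size with $\sum H$ monochromatic. Hindman's theorem \cite{hindman} and compactness allow one to add the Paris-Harrington condition $|H|\geq\min H$, but this argument gives no bound on $K$. Spencer asked for a primitive recursive one. Mohsenipour and Shelah \cite{ms} found it, and showed that the following more general function belongs to the class $\mathcal{E}_5$ of the Grzegorczyk hierarchy (the WOW level of \cite[Section 2.7]{grs}).

\begin{definition}\label{spencer}
Given positive integers $m,p,c$, we write $\Sp(m,p,c)$ for the smallest $K$ such that every $c$-coloring of $[K]$ admits a set $H=\{a_0<\dots<a_{l-1}\}$ satisfying
\begin{itemize}
\item[(i)] $\sum H$ is a monochromatic subset of $[K]$,
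\item[(ii)] $a_0\geq m$, $l\geq p$ and $l\geq a_{p-1}$.
\end{itemize}
\end{definition}

We reprove their theorem, including its explicit inequality. We also show that for fixed $c$ the function $\Sp(m,p,c)$ lies in $\mathcal{E}_4$, the tower level.

Two devices are taken from earlier work: applying the Folkman-Sanders theorem on a sequence of scales, and adding the resulting sets term by term. They are used in \cite{ms}, and before that by Beiglb\"ock and Towsner \cite[Section 2]{bt}, who noted, without giving bounds, that their result implies a Folkman theorem of Paris-Harrington type. Both papers first put the coloring into a normal form, in which the color of a sum depends only on the scales that occur in it, and then apply the finite unions theorem for ordered blocks. In \cite{ms} this takes a reverse induction, a chain of substitutions, and the bound of \cite{dodos} for $p+1$ blocks.

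Our proof needs no normal form. We color each tuple of integers by the position of a monochromatic triple $y,z,y+z$ among its subsums, and apply the usual product argument of Ramsey theory to this coloring. Two blocks then suffice for every $p$, as is also implicit in \cite{bt}, and a triangle provides them. In particular the number of scales depends on $c$ alone.

\begin{definition}
Let $\F(n,r)$ be the smallest $N$ such that every $r$-coloring of $[N]$ admits an $n$-element set $B$ for which $\sum B$ is a monochromatic subset of $[N]$. Let $\U(n,r)$ be the smallest $N$ such that every $r$-coloring of the nonempty subsets of $[N]$ admits $n$ pairwise disjoint nonempty sets whose nonempty unions all have one color.
\end{definition}

\begin{theorem}[Taylor, \cite{taylor}]\label{taylor}
$\U(n,r)$ is bounded above by a function in $\mathcal{E}_4$.
\end{theorem}

Binary expansions give $\F(n,r)<2^{\U(n,r)}$, so the same holds for $\F$. This is the only substantial result that we quote. Some bound for $\F$ is unavoidable, since $\Sp(m,p,c)\geq\F(m,c)$. For nonempty sets of integers, $I<J$ stands for $\max I<\min J$.

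\begin{definition}
Let $\Hind(n,c)$ be the smallest $k$ such that every $c$-coloring of the nonempty subsets of $[k]$ admits sets $I_1<\dots<I_n$ whose nonempty unions all have one color.
\end{definition}

Our argument uses only $n=2$, where the standard proof of Schur's theorem gives
\[
\Hind(2,c)\leq 3\cdot c!.
\]
Indeed, let $k=3\cdot c!$ and give each pair $u<v$ in $\{0,\dots,k\}$ the color of the interval $(u,v]$. A $c$-colored complete graph on at least $3\cdot c!$ vertices has a monochromatic triangle \cite{gg}, say $u<v<w$. Take $I_1=(u,v]$ and $I_2=(v,w]$.

\section{Spencer Numbers}

We begin with the standard product argument (compare \cite[Section 5.1]{grs}). Its useful feature is that the length of each factor does not depend on the later factors. Empty products equal $1$.

\begin{lemma}\label{product}
Suppose that $N_i\geq\F(l_i,r^{N_1\cdots N_{i-1}})$ for $1\leq i\leq k$. Then every $r$-coloring of $[N_1]\times\dots\times[N_k]$ admits sets $B_i$ with $|B_i|=l_i$ and $\sum B_i\subseteq[N_i]$ such that $(\sum B_1)\times\dots\times(\sum B_k)$ is monochromatic.
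\end{lemma}

\begin{proof}
For $k=1$ this is the definition of $\F$. For $k>1$, fixing the last coordinate induces one of $r^{N_1\cdots N_{k-1}}$ possible colorings of $[N_1]\times\dots\times[N_{k-1}]$. Choose $B_k$ so that all elements of $\sum B_k$ induce the same coloring, and apply the induction hypothesis to that coloring.
\end{proof}

Let $m,p,c$ be positive integers, let $k\geq\Hind(2,c)$, and put $r=3^kc$. Choose integers $N_1,\dots,N_k$ successively so that, with $S_i=N_1+\dots+N_i$ and $S_0=0$,
\begin{equation}\label{recursion}
N_{i+1}\geq\F\bigl(m+p-1+S_i,\ r^{N_1\cdots N_i}\bigr)\qquad(0\leq i<k).
\end{equation}

\begin{theorem}\label{main}
For every such choice, $\Sp(m,p,c)\leq S_k$.
\end{theorem}

\begin{proof}
Let $\chi$ be a $c$-coloring of $[S_k]$. For $x\in[N_1]\times\dots\times[N_k]$ and nonempty $I\subseteq[k]$, write $x_I=\sum_{i\in I}x_i\in[S_k]$. Since $k\geq\Hind(2,c)$, for each $x$ there are subsets $I<J$ of $[k]$ and a color $\gamma$ with
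\begin{equation}\label{schur}
\chi(x_I)=\chi(x_J)=\chi(x_I+x_J)=\gamma.
\end{equation}
Color $x$ by one such triple $(I,J,\gamma)$. There are at most $r$ triples. Hence Lemma~\ref{product} gives sets $B_i$ of size $m+p-1+S_{i-1}$, with $\sum B_i\subseteq[N_i]$, and a single triple $(I,J,\gamma)$ such that \eqref{schur} holds for all $x$ in the box $(\sum B_1)\times\dots\times(\sum B_k)$.

Let $b_i(t)$ be the $t$-th smallest element of $B_i$, and put $s=S_{\max I}$. Every $B_i$ has at least $m+p-1$ elements, and for $i\in J$ it has at least $m+s$, because $I<J$. So we can let $H$ consist of the numbers
\[
y_t=\sum_{i\in I}b_i(t)\quad(m\leq t<m+p),\qquad
z_t=\sum_{i\in J}b_i(t)\quad(m\leq t<m+s).
\]
Both sequences are strictly increasing, and their terms are at least $m$ since $b_i(t)\geq t$. The $y_t$ are $p$ elements of $H$ not exceeding $s$, and the $z_t$ show that $|H|\geq s$. This gives condition (ii) of Definition~\ref{spencer}.

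For (i), write an element of $\sum H$ as $\sum_{t\in P}y_t+\sum_{t\in Q}z_t$, where $P,Q$ are not both empty. Take a point $x$ of the box with $x_i=\sum_{t\in P}b_i(t)$ for $i\in I$ if $P\neq\emptyset$, and with $x_i=\sum_{t\in Q}b_i(t)$ for $i\in J$ if $Q\neq\emptyset$. Our element equals $x_I$, $x_J$ or $x_I+x_J$, so it lies in $[S_k]$ and has color $\gamma$ by \eqref{schur}.
\end{proof}

\begin{corollary}\label{class}
$\Sp(m,p,c)$ belongs to $\mathcal{E}_5$. For each fixed $c$ it belongs to $\mathcal{E}_4$ as a function of $m$ and $p$.
\end{corollary}

\begin{proof}
We use the standard closure properties of the Grzegorczyk classes \cite{rose}. Each of $\F$ and $\Sp$ is the least integer with an elementary property, so it belongs to $\mathcal{E}_n$ ($n\geq3$) as soon as it has a bound there. Thus $\F\in\mathcal{E}_4$ by Theorem~\ref{taylor}. Take $k=3\cdot c!$ and equality in \eqref{recursion}. Each pair $(S_{i+1},N_1\cdots N_{i+1})$ then comes from the preceding pair by the same $\mathcal{E}_4$ map, with parameters $m,p,r$. Iterating this map $k$ times gives a function in $\mathcal{E}_5$, and a function in $\mathcal{E}_4$ when $k$ is fixed.
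\end{proof}

This answers Spencer's question. It remains to check that Theorem~\ref{main} also contains the particular inequality of \cite[Theorem 2.1]{ms}, which is only a matter of comparing parameters. Let $k_*=\Hind(p+1,c)$, let $2^{n_0}\geq m$, and for $0\leq j<k_*$ set
\[
m_j=2^{n_0+\dots+n_j},\qquad
\alpha_j=2^{k_*-j-1+n_1+\dots+n_j},\qquad
n_{j+1}=\U(m_j,c^{\alpha_j}).
\]

\begin{corollary}
$\Sp(m,p,c)\leq2^{n_{k_*}}$.
\end{corollary}

\begin{proof}
We have $n_{j+1}\geq m_j>n_j$, and hence $m_j\geq2^jm$. If $c=1$ or $m=p=1$, then $H=\{m,\dots,2m+p-2\}$ works, because its sum is less than $2^{2m+p-2}$ and $2m+p-2\leq m_p\leq n_{k_*}$. So assume $c\geq2$ and $m+p-1\geq2$.

Put $k=k_*-p+1$. Of any $p+1$ increasing subsets of $[k_*]$, the last two lie in $\{p,\dots,k_*\}$, so $k\geq\Hind(2,c)$. Coloring singletons differently from larger sets shows that $k\geq4$, whence $r=3^kc<c^{2^{k-1}}$. Take $N_i=2^{n_{i+p-1}-1}$. For $0\leq i<k$ and $j=i+p-1$ we have $2^{n_p+\dots+n_j}=2^iN_1\cdots N_i\geq1+S_i$, and therefore
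\[
m_j\geq m_{p-1}(1+S_i)\geq m+p-1+S_i,\qquad
\alpha_j\geq2^{k-1}N_1\cdots N_i.
\]
In particular $r^{N_1\cdots N_i}<c^{\alpha_j}$. For $n\geq2$ the function $\U(n,\cdot)$ is strictly increasing, as one sees by giving a new color to all sets that contain a new point. Thus the right side of \eqref{recursion} is less than
\[
2^{\U(m_j,\,r^{N_1\cdots N_i})}\leq2^{n_{j+1}-1}=N_{i+1},
\]
and Theorem~\ref{main} applies. The $N_i$ are distinct powers of $2$ below $2^{n_{k_*}}$, so $S_k<2^{n_{k_*}}$.
\end{proof}

\end{document}
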